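\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\underline 1}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\teta}{\tilde\eta}
\newcommand{\tDelta}{\tilde\Delta}
\newcommand{\teps}{\tilde\epsilon}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

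\title[Braided interacting Hopf algebras]{Existence and classification of braided interacting Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every rigid Hopf algebra $H$ in a braided category with split idempotents amplifies to a braided Frobenius-Hopf algebra, provided the objects underlying the two Hopf algebras may differ by an invertible factor. This factor must be the object of integrals. We classify all amplifications by a scalar, a group-like element and a character, and prove that the associated Hopf algebra is always isomorphic to $H^{\star op}$. This removes the hypothesis on integrals from a theorem of Majid, covers the braided line, and answers his question of whether interacting Hopf algebras have to be op-dual. We also show that one scalar decides whether interacting bialgebras have antipodes. Op-duality can fail without antipodes, as face lattices of polytopes show.
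\end{abstract}
\maketitle

\section{Introduction}

The algebra behind the ZX calculus of quantum computing \cite{CD,DD} consists of two Frobenius algebras on one object, called red and green, such that the product of each forms a Hopf algebra with the coproduct of the other. Majid \cite{Maj} carried this notion of an F-Hopf algebra, or interacting pair $H,\tilde H$, over to braided categories. His main result \cite[Cor.~4.3]{Maj} starts with a braided Hopf algebra $H$ with invertible antipode, a left integral $\Lambda:\one\to H$ and a right integral $\int:H\to\one$ with $\int\Lambda=1$. It amplifies these data to an F-Hopf algebra in which $\tilde H\cong H^{\star op}$ has the reversed braiding. Two problems about this theorem are posed in \cite[\S5]{Maj}. One is to treat Hopf algebras such as the braided line, whose integrals are not morphisms from or to the unit object. The other, asked even for vector spaces, is whether there are further F-Hopf algebras, in particular ones whose two Hopf algebras are not op-dual. We solve both.

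Section~\ref{secdeg} sets up F-bialgebras of degree $K$, where $K$ is an invertible object and $H=\tilde H\tens K$ as objects. The Frobenius laws keep their usual planar form, and $K=\one$ is the setting of \cite{Maj}. Section~\ref{secant} gives a criterion for an antipode: every F-bialgebra has a canonical group-like element $g$ and character $\chi$, and $H$ is a Hopf algebra exactly when the scalar $\chi(g)$ is invertible.

The main result is Theorem~\ref{main} in Section~\ref{secmain}. It says that a braided Hopf algebra amplifies in degree $K$ if and only if it is rigid and $K$ is its object of integrals. It also says that there is exactly one amplification up to scale for each pair $(g,\chi)$, and that $\tilde H\cong H^{\star op}$ for all of them. The bialgebra law for $\tilde H$, including the sense of its crossing, turns out to follow from the other axioms. Section~\ref{secex} applies this to finite-dimensional Nichols algebras and to transmutations, where the factorisability assumed in \cite[Prop.~4.4]{Maj} is no longer needed. It ends with two examples which show that op-duality fails if one omits the antipodes, or if the Frobenius structures are merely linear maps rather than morphisms.

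We finish with the relation to other work. That integrals give Frobenius forms goes back to Larson and Sweedler \cite{LS} and Pareigis \cite{Par}. Collins and Duncan \cite{CoD}, see also \cite{Col}, characterise the Hopf algebras in a symmetric category which amplify in degree $\one$, and prove uniqueness up to a scalar. Their definition requires the antipodes to be specified composites of the Frobenius forms. This builds in the duality between $H$ and $\tilde H$, and Majid's question is about what happens without it. The equivalence between the Frobenius property and triviality of the object of integrals is proved for braided categories in \cite{BFVV}, together with the resulting system of two products and two coproducts. Braided integrals with values in an invertible object, and the isomorphism of objects $H^\star\tens\Int H\cong H$, are due to Lyubashenko \cite{Lyu}, Takeuchi \cite{Tak} and Bespalov, Kerler, Lyubashenko and Turaev \cite{BKLT}. Frobenius forms with values in an invertible module are studied in \cite{KS}. Our existence proof combines these integrals with the method of \cite{LS,CoD,Maj}.

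\section{F-bialgebras of arbitrary degree}\label{secdeg}

\subsection{Preliminaries}\label{secpre}

Throughout, $\CC$ is a strict braided monoidal category with unit $\one$ and braiding $\Psi$, and $\bar\CC$ is the same category with reversed braiding. We assume that idempotents split. This loses nothing, as any braided category is a full subcategory of its Karoubi envelope. An object also denotes its identity morphism, and juxtaposition denotes composition. Scalars are endomorphisms of $\one$.

A pairing $e:U\tens V\to\one$ and a copairing $c:\one\to V\tens U$ are called \emph{exact}, and inverse to each other, if $(e\tens U)(U\tens c)=U$ and $(V\tens e)(c\tens V)=V$. The objects are then \emph{rigid}, and $e\Psi_{U,V}^{-1}$ is exact too. Morphisms between tensor products are transposed using the nested forms
\[ e^{(2)}=e(U\tens e\tens V),\qquad c^{(2)}=(V\tens c\tens U)c.\]
With this convention the transpose of $\Psi_{U,U}$ is $\Psi_{V,V}$.

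For braided Hopf algebras $(H,\mu,\eta,\Delta,\eps,S)$ we refer to \cite{Ma:alg}. We write $f*f'=\mu(f\tens f')\Delta$ and recall that $\Delta S=\Psi(S\tens S)\Delta$. If $S$ is invertible then $H^{op}$, with product $\mu\Psi^{-1}$, is a Hopf algebra in $\bar\CC$. If $H$ is rigid then transposition gives a Hopf algebra $H^\star$ in $\CC$. Its left and right versions are isomorphic by the transpose of $S^2$, and we do not distinguish them. We let $G(H)$ be the set of group-like elements, meaning coalgebra morphisms $\one\to H$, and $X(H)$ the set of characters, meaning algebra morphisms $H\to\one$.

A left integral \emph{in} $H$ is a morphism $f:U\to H$ with $\mu(H\tens f)=\eps\tens f$. A left, respectively right, integral \emph{on} $H$ is a morphism $f:H\to U$ with $(H\tens f)\Delta=\eta\tens f$, respectively $(f\tens H)\Delta=f\tens\eta$. We need the following known results.

\begin{theorem}\label{known} Let $H$ be a rigid Hopf algebra in $\CC$.

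(1) {\rm\cite[Thm~4.1]{Tak}} The antipode is invertible.

(2) {\rm\cite[Prop.~3.1, Thm~3.3]{BKLT}} There are an invertible object $\Int H$ and a left integral $\Lambda_0:\Int H\to H$ through which every left integral in $H$ with rigid source factors uniquely. There are a left integral $\lambda$ and a right integral $\rho$ on $H$, with values in $\Int H$, such that $\lambda\Lambda_0=\rho\Lambda_0=\id$.
\end{theorem}

The equalisers assumed in \cite{Tak} are supplied by embedding a small full monoidal subcategory containing $H$ and its dual into presheaves with Day convolution. We apply \cite{BKLT} to the full subcategory of rigid objects.

\subsection{The Frobenius laws}

Let $K$ be an invertible object. Then $(\ )\tens K$ is an equivalence, so any object $H$ is isomorphic to $Y\tens K$, for a $Y$ and an isomorphism which are unique up to unique isomorphism. We identify $H=Y\tens K$. If $H$ is an algebra and a coalgebra, then $\mu=m\tens K$ and $\Delta=d\tens K$ for unique morphisms
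\[ m:Y\tens K\tens Y\to Y,\qquad d:Y\to Y\tens K\tens Y.\]
Cancelling $K$ in the axioms shows that $m$ is a left action and $d$ a left coaction of $H$ on $Y$.

\begin{definition}\label{defF} An \emph{F-bialgebra of degree $K$} consists of a bialgebra $H=Y\tens K$ in $\CC$ and a bialgebra $\tilde H=(Y,\tmu,\teta,\tDelta,\teps)$ in $\bar\CC$ obeying the red and green Frobenius laws
\begin{align}
(Y\tens m)(\tDelta\tens K\tens Y)&=\tDelta m=(m\tens Y)(Y\tens K\tens\tDelta),\label{red}\\
(\tmu\tens K\tens Y)(Y\tens d)&=d\tmu=(Y\tens K\tens\tmu)(d\tens Y).\label{green}
\end{align}
If both have antipodes, it is an \emph{F-Hopf algebra} and an \emph{amplification} of $H$. A \emph{partial F-bialgebra} is defined like an F-bialgebra, except that $\tilde H$ need only be an algebra and a coalgebra obeying the copy rules
\begin{equation}\label{copy} \teps\tmu=\teps\tens\teps,\qquad \tDelta\teta=\teta\tens\teta,\qquad \teps\teta=1.\end{equation}
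\end{definition}

For $K=\one$ the laws say that $(\mu,\tDelta)$ and $(\tmu,\Delta)$ are F-algebras, that is, Frobenius algebras. We then have the notion of \cite[Def.~2.6, Cor.~4.1]{Maj}. For general $K$ the diagrams are the usual ones, with a $K$-strand in the fork of each red product and green coproduct. No formula for either antipode is assumed.

\begin{remark}\label{sym}\rm The axioms have two symmetries. Reversing all arrows exchanges (\ref{red}) with (\ref{green}), and this is what we mean by `dually'. The second is left-right reflection. Write $\Psi_{K,K}=\sigma\,\id$ for an invertible scalar $\sigma$, and let $j=\sigma\Psi_{K,Y}:K\tens Y\to H$. Then $j\tens j=\sigma\Psi_{K,Y\tens K\tens Y}$, so naturality gives
\[ j(K\tens m)=\mu(j\tens j),\qquad \Delta j=(j\tens j)(K\tens d).\]
Thus $K\tens Y$, with product $K\tens m$ and coproduct $K\tens d$, is a bialgebra isomorphic to $H$. The same data therefore satisfy Definition~\ref{defF} for the reversed tensor product.
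\end{remark}

The next two lemmas make no use of the braiding. The first is the familiar description of Frobenius algebras by forms, cf.\ \cite[Lem.~2.3]{Maj}, now in degree $K$.

\begin{lemma}\label{frob} (1) Coalgebra structures $(\tDelta,\teps)$ on $Y$ obeying (\ref{red}) correspond bijectively to morphisms $\teps:Y\to\one$ for which $e:=\teps m:H\tens Y\to\one$ is exact. The coalgebra is the transpose along $e$ of the algebra $H$, and
\begin{equation}\label{me} m=(e\tens Y)(H\tens\tDelta).\end{equation}

(2) Algebra structures $(\tmu,\teta)$ on $Y$ obeying (\ref{green}) correspond bijectively to morphisms $\teta:\one\to Y$ for which $b:=d\teta:\one\to H\tens Y$ is exact. The algebra is the transpose along $b$ of the coalgebra $H$, and
\begin{equation}\label{db} d=(H\tens\tmu)(b\tens Y).\end{equation}
\end{lemma}
\proof The parts are dual, so we prove (1). Assume (\ref{red}) and put $c=(\tDelta\tens K)\eta:\one\to Y\tens H$. The first half of (\ref{red}), composed with $\eta\tens Y$ and $Y\tens\teps$, reads $(Y\tens e)(c\tens Y)=Y$. The second half, followed by $\teps\tens Y$, is (\ref{me}). Tensoring (\ref{me}) with $K$ and precomposing with $H\tens\eta$ gives $H=(e\tens H)(H\tens c)$. So $e$ is exact.

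Whenever $e=\teps m$ is exact, the identity $e(H\tens m)=e(\mu\tens Y)$ shows that (\ref{me}) is equivalent to
\[ e^{(2)}(H\tens H\tens\tDelta)=e(\mu\tens Y),\]
which says that $\tDelta$ is the transpose of $\mu$. Also $\teps=e(\eta\tens Y)$ is the transpose of $\eta$. This proves uniqueness. Conversely, for exact $e$ it provides a coalgebra obeying (\ref{me}). By exactness, a morphism $f$ into $Y\tens Y$ is determined by $(e\tens Y)(H\tens f)$. For each of the three expressions in (\ref{red}), this equals $m(\mu\tens Y)$ by (\ref{me}). \endproof

\begin{definition} Let $g\in G(H)$ and $\chi\in X(H)$. An \emph{integral pair of type $(g,\chi)$} consists of $\teta:\one\to Y$ and $\teps:Y\to\one$ such that
\begin{equation}\label{pair} m(H\tens\teta)=\teta\chi,\qquad (H\tens\teps)d=g\teps,\qquad \teps\teta=1.\end{equation}
\end{definition}

In terms of $\Lambda=\teta\tens K$ and $\int=\teps\tens K$, and in the notation of elements, the conditions are $h\Lambda=\chi(h)\Lambda$, $h_1\int h_2=g\int h$ and $\int\Lambda=1$. We always write $e=\teps m$ and $b=d\teta$. The pair determines its type, since
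\begin{equation}\label{type} g=(H\tens\teps)b,\qquad \chi=e(H\tens\teta).\end{equation}

\begin{lemma}\label{lempair} In a partial F-bialgebra, $(\teta,\teps)$ is an integral pair.
\end{lemma}
\proof Define $g,\chi$ by (\ref{type}). By (\ref{db}) and (\ref{copy}), $(H\tens\teps)d=(H\tens\teps\tens\teps)(b\tens Y)=g\teps$. Since $d$ is a coaction,
\[ \Delta g=(H\tens H\tens\teps)(H\tens d)b=(H\tens g\teps)b=g\tens g,\qquad \eps g=\teps\teta=1.\]
The statements about $\chi$ are dual. \endproof

\section{A criterion for the antipode}\label{secant}

Let $H=Y\tens K$ be a bialgebra. Cancelling $K$ in the bialgebra law gives
\begin{equation}\label{HM} dm=(\mu\tens m)(H\tens\Psi_{H,H}\tens Y)(\Delta\tens d).\end{equation}
Fix an integral pair of type $(g,\chi)$. For $F:\one\to U\tens Y$ define $\hat F:H\to U$ by
\begin{equation}\label{hat} \hat F=(U\tens e)(\Psi_{H,U}\tens Y)(H\tens F)=(U\tens e\Psi_{H,Y}^{-1})(F\tens H),\end{equation}
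where the two forms agree because $\Psi_{H,U\tens Y}(H\tens F)=F\tens H$. Composing (\ref{HM}) with $H\tens\teta$ and $H\tens\teps$, we obtain
\begin{equation}\label{hopflaw} \id*\hat b=g\chi.\end{equation}
This is the Hopf rule of ZX calculus, with $g\chi$ in place of $\eta\eps$.

\begin{proposition}\label{crit} In a partial F-bialgebra of type $(g,\chi)$, the bialgebra $H$ has an antipode if and only if the scalar $\chi(g)$ is invertible.
\end{proposition}
\proof First suppose that $\id*S=\eta\eps$ for some $S$. Then
\begin{equation}\label{allinv} \chi'(g')\,\chi'(Sg')=1\qquad\hbox{for all }g'\in G(H),\ \chi'\in X(H),\end{equation}
which proves necessity.

Now let $\chi(g)$ be invertible. Precomposing (\ref{HM}) with $g\tens\teta$ gives
\[ \chi(g)\,b=(L\tens N)b,\qquad L=\mu(g\tens H),\quad N=m(g\tens Y).\]
By Lemma~\ref{frob}, $b$ has an inverse pairing $e':Y\tens H\to\one$. Applying it to the second leg gives
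\[ \chi(g)\,\id_H=L\,\big(H\tens e'(N\tens H)\big)(b\tens H),\]
so $L$ has a right inverse. Hence there is $h:\one\to H$ with $\mu(g\tens h)=\eta$. Dually, there is $p:H\to\one$ with $(\chi\tens p)\Delta=\eps$. Put $S=\hat b*(hp)$. By (\ref{hopflaw}),
\[ \id*S=(g\chi)*(hp)=\eta\eps.\]
Next consider the reflected partial F-bialgebra of Remark~\ref{sym}. Its bialgebra is isomorphic to $H$, so its scalar is invertible by (\ref{allinv}). The same argument gives a right convolution inverse of the identity for the reversed tensor product, which is a left convolution inverse in $\CC$. Thus $\id_H$ is convolution invertible. \endproof

For comparison, \cite[Prop.~2.7]{Maj}, which follows \cite{DD}, obtains antipodes from three conditions. Up to reflection the first two are $\chi=\eps$ and $g=\eta$, and either alone gives $\chi(g)=1$. The antipode of $\tilde H$ will come from Theorem~\ref{main}.

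\section{Construction and classification of amplifications}\label{secmain}

\subsection{The basic amplification}

\begin{proposition}\label{basic} Let $H$ be a rigid Hopf algebra and $K=\Int H$. Then $H$ has an amplification of degree $K$ and type $(\eta,\eps)$, with associated Hopf algebra $H^{\star op}$.
\end{proposition}
\proof Write the integrals of Theorem~\ref{known} as $\Lambda_0=\teta\tens K$ and $\lambda=\teps\tens K$. They form an integral pair of type $(\eta,\eps)$, so (\ref{hopflaw}) gives $\hat b=S$.

(i) We show that $b$ and $e$ are exact. Let $e'=e\Psi_{H,Y}^{-1}(Y\tens S^{-1})$. By (\ref{hat}), $(H\tens e')(b\tens H)=H$. Consequently $P=(e'\tens Y)(Y\tens b)$ obeys $(H\tens P)b=b$, and we have to prove that $P$ is the identity. Let
\[ Q=(H\tens m)(\Psi_{H,H}\tens Y)(H\tens b):H\to H\tens Y.\]
Precomposing (\ref{HM}) with $H\tens\teta$ gives $b\eps=(\mu\tens Y)(H\tens Q)\Delta$. Convolving on the left with $S$ gives $Q=(\mu\tens Y)(S\tens b)$, and therefore $(H\tens P)Q=Q$. On the other hand $b\tens K=\Delta\Lambda_0$, and the right integral obeys $(\rho\tens H)\Delta\Lambda_0=K\tens\eta$. Hence
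\[ \big((\rho\tens Y)Q\big)\tens K=(K\tens\mu)(\Psi_{H,K}\tens H)\big(H\tens(\rho\tens H)\Delta\Lambda_0\big)=\Psi_{H,K}.\]
So $(\rho\tens Y)Q$ is invertible. It is unchanged on composing with $K\tens P$, whence $P=\id$. Thus $b$ and $e'$ are exact, and so is $e$.

By Lemma~\ref{frob} we now have an algebra and a coalgebra on $Y$ obeying (\ref{red}) and (\ref{green}). If we realise $H^\star$ on $Y$ by means of $e$, the coalgebra is that of $H^{\star op}$.

(ii) We show that $\tmu$ equals the product $\nu$ of $H^{\star op}$. Write $H^2=H\tens H$, $Y^2=Y\tens Y$ and $\Psi=\Psi_{H,H}$. The two products are characterised by
\[ (H^2\tens\tmu)b^{(2)}=(\Delta\tens Y)b,\qquad e(H\tens\nu)=e^{(2)}(\Psi^{-1}\Delta\tens Y^2).\]
The operation (\ref{hat}) is injective as $e$ is exact, and it takes $(\Delta\tens Y)b$ to $\Delta S$. It is therefore enough to show that $F=(H^2\tens\nu)b^{(2)}$ has $\hat F=\Delta S$. By the formula for $\nu$ and naturality,
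\[ \hat F=T\Psi^{-1}\Delta,\qquad T=(H^2\tens e^{(2)})(\Psi_{H^2,H^2}\tens Y^2)(H^2\tens b^{(2)}).\]
On $H^{\tens3}$ let $\Psi_1=\Psi\tens H$, $\Psi_2=H\tens\Psi$, and let $S_i$ be $S$ in position $i$. In $T$, the inner copies of $b$ and $e$ and the crossing between them form $\hat b=S$. This gives the first line of
\begin{align*}
T&=(H^2\tens e)(\Psi_2\Psi_1S_3\Psi_2\tens Y)(H^2\tens b)\\
&=(H^2\tens e)(\Psi_1\Psi_2\Psi_1S_2\tens Y)(H^2\tens b)\\
&=\Psi(H\tens\hat b)\Psi(H\tens S)=\Psi^2(S\tens S),
\end{align*}
and the second follows from $S_3\Psi_2=\Psi_2S_2$ and the braid relation. Hence $\hat F=\Psi(S\tens S)\Delta=\Delta S$. We conclude that $\tilde H=H^{\star op}$, which is a Hopf algebra in $\bar\CC$. \endproof

\subsection{All amplifications}

\begin{theorem}\label{main} Let $H$ be a Hopf algebra in $\CC$ and $K$ an invertible object.

(1) $H$ has an amplification of degree $K$ if and only if $H$ is rigid and $K\cong\Int H$.

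(2) In this case, taking the unit and counit of $\tilde H$ is a bijection from amplifications to integral pairs. Every type $(g,\chi)\in G(H)\times X(H)$ occurs, and the invertible scalars act freely and transitively on the pairs of each type by $(\teta,\teps)\mapsto(t\teta,t^{-1}\teps)$.

(3) In every amplification, $\tilde H\cong H^{\star op}$ as Hopf algebras in $\bar\CC$.

(4) Every partial F-bialgebra on $H$ is an amplification. Hence an arbitrary partial F-bialgebra in $\CC$ is an F-Hopf algebra if and only if its scalar $\chi(g)$ is invertible.
\end{theorem}
\proof (i) Suppose that there is a partial F-bialgebra of degree $K$ on $H$. Then $e$ is exact by Lemma~\ref{frob}, so $H$ is rigid. Define $u:\one\to Y$ by $e(H\tens u)=\eps$. Then $\teps u=1$. Also $m(H\tens u)=u\eps$, since pairing either side with $H$ gives $\eps\tens\eps$. If $f:U\to Y$ obeys $m(H\tens f)=\eps\tens f$, then $e(H\tens f)=\eps\tens\teps f$, so $f=u\teps f$. This factorisation through $u$ is unique because $\teps u=1$. Thus $u\tens K$ has the universal property of $\Lambda_0$, and $K\cong\Int H$. Together with Proposition~\ref{basic}, this proves (1).

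From now on let $K=\Int H$. Denote the associated Hopf algebra in Proposition~\ref{basic} by $D=(Y,\mu_0,\eta_0,\Delta_0,\eps_0)$, and its pairing and copairing by $e_0,b_0$.

(ii) We find the integral pairs of type $(g,\chi)$. Define $\xi:Y\to\one$ and $\gamma:\one\to Y$ by
\[ (H\tens\xi)b_0=g,\qquad e_0(H\tens\gamma)=\chi.\]
The algebra and coalgebra of $D$ are transposes along $b_0$ and $e_0$, so $\xi\in X(D)$ and $\gamma\in G(D)$. In particular $\xi(\gamma)$ is invertible. By (\ref{db}) and (\ref{me}) for $D$,
\[ (H\tens\xi)d=g\xi,\qquad m(H\tens\gamma)=\gamma\chi.\]
Conversely, suppose that $(H\tens\teps)d=g\teps$. Precomposing with $\eta_0$ gives $(H\tens\teps)b_0=sg$ with $s=\teps\eta_0$, so $\teps=s\xi$. Dually, $m(H\tens\teta)=\teta\chi$ forces $\teta$ to be a scalar multiple of $\gamma$. The integral pairs of type $(g,\chi)$ are therefore exactly
\begin{equation}\label{st} \teta=t\gamma,\qquad\teps=s\xi,\qquad st\,\xi(\gamma)=1,\end{equation}
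with $t=\eps_0\teta$ an arbitrary invertible scalar.

(iii) We show that each pair (\ref{st}) gives an amplification. Let
\[ C=(Y\tens\xi)\Delta_0,\qquad R=\mu_0(Y\tens\gamma).\]
Both are invertible because $D$ has an antipode. As morphisms to and from $\one$, the maps $\xi$ and $\gamma$ pass through crossings. The bialgebra law of $D$ therefore shows that $C$ is an algebra automorphism of $D$ and $R$ a coalgebra automorphism. Moreover,
\begin{equation}\label{weyl} CR=(R\tens\xi R)\Delta_0=\xi(\gamma)RC.\end{equation}
By (\ref{me}) and (\ref{db}) for $D$,
\[ \teps m=e_0(H\tens sC),\qquad d\teta=(H\tens tR)b_0.\]
These are exact, so Lemma~\ref{frob} gives a unique algebra and coalgebra $\tilde H$ on $Y$ with unit $\teta$ and counit $\teps$ obeying (\ref{red}) and (\ref{green}). Comparing transposes, $sC:\tilde H\to D$ is a coalgebra isomorphism and $tR:D\to\tilde H$ is an algebra isomorphism. Now (\ref{st}) and (\ref{weyl}) give
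\[ R^{-1}(sC)=C(tR)^{-1}.\]
The left side is a coalgebra isomorphism $\tilde H\to D$ and the right side is an algebra isomorphism. Hence $\tilde H$ is a Hopf algebra in $\bar\CC$, isomorphic to $D=H^{\star op}$.

(iv) The unit and counit of any partial F-bialgebra on $H$ form an integral pair by Lemma~\ref{lempair}, and they determine it by Lemma~\ref{frob}. So it is one of the amplifications in (iii). This proves (2), (3) and the first statement of (4). The second follows by Proposition~\ref{crit}. \endproof

For $K=\one$, part (1) and Theorem~\ref{known} show that the hypotheses of \cite[Cor.~4.3]{Maj} are necessary as well as sufficient, in agreement with \cite{BFVV}. The amplification constructed there has $\chi=\eps$ and $g=(\id\tens\int)\Delta\Lambda$, so it accounts for just one type. The others are easy to see for a group.

\begin{example}\rm Let $H=k\Gamma$ for a finite group $\Gamma$ and a field $k$. For $g\in\Gamma$, a character $\chi$ and $t\in k^\times$, the integral pair is $\teta=t\sum_x\chi(x)^{-1}x$ and $\teps(x)=t^{-1}\chi(g)\delta_{x,g}$. It gives
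\[ \tmu(x\tens y)=t^{-1}\chi(x)\delta_{x,y}\,x,\qquad \tDelta x=t\chi(g)^{-1}\sum_{yg^{-1}z=x}y\tens z.\]
These are all the amplifications. For $\C\Z_2$, the four types are the choices of phase $0$ or $\pi$ on the green product and the red coproduct.
\end{example}

The scalar disappears if the degree is regarded as part of the structure. Define an isomorphism of F-Hopf algebras to be a pair of isomorphisms $\alpha:Y\to Y'$ and $\kappa:K\to K'$ such that $\alpha$ and $\alpha\tens\kappa$ are Hopf algebra maps.

\begin{corollary} The groupoid of F-Hopf algebras in $\CC$, of all degrees, is equivalent to the groupoid of triples $(H,g,\chi)$ with $H$ a rigid Hopf algebra, $g\in G(H)$ and $\chi\in X(H)$.
\end{corollary}
\proof Isomorphisms preserve the type, and every triple occurs by Theorem~\ref{main}. Take two F-Hopf algebras and an isomorphism $\beta$ of their triples. Their degrees are isomorphic by (1). Each choice of $\kappa$ determines an $\alpha$ with $\alpha\tens\kappa=\beta$, and pulling $\tilde H'$ back along $\alpha$ gives an amplification of $H$ of the same type as $\tilde H$. The other choices are $(t^{-1}\alpha,t\kappa)$, and these rescale its integral pair by $(t,t^{-1})$. By (2), exactly one choice gives $\tilde H$. \endproof

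One might hope to choose the Frobenius structures so that $\tilde H$ has the same braiding as $H$. The following shows that this is impossible unless the braiding on $Y$ is symmetric, cf.\ \cite{BPW} for the rewrite rules of the qubit calculus.

\begin{corollary} Suppose that a partial F-bialgebra on a Hopf algebra obeys $\tDelta\tmu=(\tmu\tens\tmu)(Y\tens\tau\tens Y)(\tDelta\tens\tDelta)$ for some endomorphism $\tau$ of $Y\tens Y$. Then $\tau=\Psi_{Y,Y}^{-1}$. In particular, $\tilde H$ is a bialgebra in $\CC$ if and only if $\Psi_{Y,Y}^2=\id$.
\end{corollary}
\proof By Theorem~\ref{main}(4), $\tilde H$ has an antipode $\tilde S$ and the equation also holds with $\Psi_{Y,Y}^{-1}$ in place of $\tau$. As observed by Schauenburg \cite{Sch}, the equation can be solved for the crossing, $\tau=(\tmu\tens\tmu)(\tilde S\tens\tDelta\tmu\tens\tilde S)(\tDelta\tens\tDelta)$. \endproof

\section{Examples over a field}\label{secex}

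Here $\CC$ is the category of finite-dimensional crossed (Yetter--Drinfeld) modules over a Hopf algebra with bijective antipode, or of finite-dimensional (co)modules over a (co)quasitriangular Hopf algebra. Every object is rigid, and invertible objects are one-dimensional. A basis vector of $K$ identifies $Y$ with $H$ as a vector space, and (\ref{red}), (\ref{green}) become the ordinary F-algebra laws. So Theorem~\ref{main} equips \emph{every} Hopf algebra in $\CC$ with two ordinary F-algebras on its own vector space. The degree only records that the action and coaction must be twisted by $K^{-1}$ for $\tilde H$ to be a Hopf algebra in $\bar\CC$.

\subsection{Nichols algebras and the braided line}

\begin{proposition} Let $H=H_0\oplus\dots\oplus H_N$ be a graded Hopf algebra in $\CC$ with $H_0=k$ and $H_N\ne0$, for example a finite-dimensional Nichols algebra. Then $H$ amplifies in degree $H_N$. Up to scale, this is the only algebra and coalgebra structure on the vector space $Y$ obeying (\ref{red})--(\ref{copy}).
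\end{proposition}
\proof The inclusion of $H_N$ is a left integral, so it factors through the one-dimensional object $\Int H$, and $H_N\cong\Int H$. The augmentation ideals of $H$ and its dual are nilpotent. Hence $\eps$ is the only character and $1$ the only group-like element, even among linear maps. Lemmas~\ref{frob} and~\ref{lempair} and the computation of (\ref{st}) use no braiding, so we can apply them in vector spaces. \endproof

\begin{example}\rm Let $q$ be a primitive $n$-th root of unity, $n\ge2$. The braided line $H=k[x]/(x^n)$ is a Hopf algebra in $\Z_n$-graded spaces, with $x$ primitive of grade $1$ and $\Psi(x\tens x)=q\,x\tens x$. Here $K=kx^{n-1}$, and $Y$ has basis $y_i=x^{n-1-i}$ of grade $-i$, for $0\le i<n$. With $\teta=y_0$ and $\teps(y_i)=\delta_{i,0}$, we have
\[ e(x^i\tens y_j)=\delta_{i,j},\qquad b=\sum_i\qbin{n-1}{i}{q}x^i\tens y_i=\sum_i(-1)^iq^{-i(i+1)/2}x^i\tens y_i.\]
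Transposing $\mu$ along $e$ and $\Delta$ along $b$ gives
\[ \tDelta y_r=\sum_{i+j=r}y_i\tens y_j,\qquad \tmu(y_i\tens y_j)=q^{-ij}\qbin{i+j}{i}{q}y_{i+j}=\qbin{i+j}{i}{q^{-1}}y_{i+j},\]
where $y_r=0$ for $r\ge n$. Thus $\tilde H$ is the braided line at $q^{-1}$, in its basis of divided powers.

The shift cannot be avoided by enlarging the category. A faithful braided monoidal functor $F$ carries this example to an amplification of degree $F(K)$, and $F(K)\not\cong\one$ because $\Psi_{K,K}=q\ne1$. By Theorem~\ref{main}(1), $F(H)$ has no amplification of degree $\one$.
\end{example}

\subsection{Transmutation}

Let $(A,\CR)$ be a finite-dimensional quasitriangular Hopf algebra. Its transmutation $\underline A$ is a Hopf algebra in $A$-modules under $a\la a'=a_1a'Sa_2$. It has the algebra and counit of $A$ and the coproduct $\underline\Delta a=a_1S\CR^2\tens\CR^1\la a_2$, see \cite{Ma:alg,Maj}. Its object of integrals is known \cite{BKLT,Shi}, and we include the short computation.

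\begin{proposition} $\underline A$ always amplifies, and the degree is $\one$ if and only if $A$ is unimodular. Up to scale, the amplifications correspond to pairs consisting of a central group-like element of $A$ and a character of $A$.
\end{proposition}
\proof Let $\Lambda\ne0$ be a left integral in $A$, with $\Lambda a=\alpha(a)\Lambda$. Then $a\la\Lambda=\alpha(Sa)\Lambda$. A morphism into $\underline A$ is a left integral exactly when its image lies in $k\Lambda$. So $\Int\underline A=k\Lambda$, which is the trivial module if and only if $\alpha=\eps$.

Every character of $A$ is invariant under $\la$, so $X(\underline A)=X(A)$. Morphisms $\one\to\underline A$ are central elements $z$. The map $a\tens a'\mapsto aS\CR^2\tens\CR^1\la a'$ is bijective, with inverse $a\tens a'\mapsto a\CR^2\tens\CR^1\la a'$. It fixes $z\tens z$ and sends $\Delta z$ to $\underline\Delta z$. So $z$ is group-like for one coproduct exactly when it is for the other. Now apply Theorem~\ref{main}. \endproof

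For instance, $u_q(sl_2)$ at a root of unity of odd order $n\ge3$ has no nontrivial character or central group-like element. The F-Hopf structure on $b_q(sl_2)$ in \cite[Ex.~4.5]{Maj} is therefore the only one, up to scale.

\subsection{Interacting pairs which are not op-dual}

We first show that Theorem~\ref{main}(3) needs the antipode, even for commutative and cocommutative bialgebras in vector spaces.

\begin{example}\label{poly}\rm Let $P$ be a finite Eulerian lattice with rank function $r$. This means that $\sum_{z\le y\le x}(-1)^{r(y)}=0$ whenever $z<x$, and it holds for the face lattice of a convex polytope \cite[Ch.~3]{Sta}. Let $H=kP$ with product $x\wedge y$ and $\Delta x=x\tens x$. Define
\[ Jx=\sum_{y\le x}(-1)^{r(y)}y,\qquad \tmu(x\tens y)=(-1)^{r(x)}\delta_{x,y}\,x,\qquad \tDelta=(J\tens J)\Delta J.\]
The Eulerian condition says that $J^2=\id$, and clearly $\tmu(Jx\tens Jy)=J(x\wedge y)$. Thus $\tilde H=(kP,\tmu,\tDelta)$ is a bialgebra, isomorphic to $H$ by $J$. The pair $(\tmu,\Delta)$ is an F-algebra, since both maps are diagonal in the basis $P$. Its conjugate by $J$ is $(\wedge,\tDelta)$, which is therefore an F-algebra too. So we have an F-bialgebra of degree $\one$.

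The dual $H^{\star op}$ has a basis of group-like elements, namely the indicator functions of the sets $\{y\mid y\ge x\}$, and these multiply by $\vee$. A bialgebra isomorphism preserves the monoid of group-like elements. Hence $\tilde H\cong H^{\star op}$ if and only if the lattice $P$ is self-dual. This fails for the cube, which has eight vertices and six facets. If $P$ has more than one element, $g$ is the least element and $\chi(g)=\sum_y(-1)^{r(y)}=0$, in line with Proposition~\ref{crit}.
\end{example}

Second, suppose that both members are braided Hopf algebras on one vector space, but that their structures as objects of $\CC$ are unrelated. Then op-duality can fail again.

\begin{example}\label{super}\rm Work in complex super vector spaces and let $\zeta^2=-1$. Let $A_\zeta$ have basis $p,p',x,z$, of which only $z$ is odd. As an algebra it is commutative in the ungraded sense, with $p,p'$ orthogonal idempotents of sum $1$ and
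\[ px=x,\quad x^2=p,\quad p'z=z,\quad z^2=p'.\]
The coproduct is
\begin{align*} \Delta p&=p\tens p+p'\tens p',& \Delta p'&=p\tens p'+p'\tens p,\\
\Delta x&=x\tens x+\zeta z\tens z,& \Delta z&=x\tens z+z\tens x.\end{align*}
Using $(z\tens z)^2=-p'\tens p'$, one checks that this is a Hopf superalgebra. Its antipode fixes $p,p',x$ and sends $z$ to $\zeta^{-1}z$. The eigenvalues of the antipodes show that no linear bijection $A_\zeta\to A_{\zeta^{-1}}$ preserves both product and coproduct. These are the two known nontrivial semisimple Hopf superalgebras of dimension four \cite{SW}, cf.\ \cite{Som}.

Choose $H$ with $H^{\star op}\cong A_\zeta$ and take its basic amplification, with $D=A_\zeta$. Let $\omega^2=\zeta$ and $\gamma=x+\omega z$. This element is not homogeneous, and its inverse is $x+\omega^{-1}z$. Keep the coproduct of $D$ but replace its product by $u\bullet v=u\gamma^{-1}v$. Right multiplication $R$ by $\gamma$ is an isomorphism from the old algebra to the new one, and $d\gamma=(H\tens R)b_0$. So (\ref{green}) still holds, by Lemma~\ref{frob}(2) in vector spaces.

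Substitution shows that $x,\ \omega z,\ p,\ \omega p'$ obey, for $\bullet$ and $\Delta$, the formulae for $p,p',x,z$ in $A_{\zeta^{-1}}$. The new structure is thus a Hopf superalgebra, now with $p'$ as the odd basis vector. It interacts with $H$ through two ordinary F-algebras, and it is not isomorphic to $H^{\star op}$.
\end{example}

\section{Concluding remarks}

By Theorem~\ref{main}, a braided F-Hopf algebra amounts to a rigid Hopf algebra together with a group-like element and a character, which generalise the phases $\pi$ of the qubit calculus. The object of integrals decides whether one kind of wire suffices or whether a second, invertible, strand is needed. In the latter case the composite $\mu\tDelta$ is not defined in $\CC$, so the special condition of \cite{Maj} has no direct analogue.

We have not classified the F-bialgebras for which $\chi(g)$ fails to be invertible. Example~\ref{poly} shows that a classification would have to include all nontrivial Eulerian lattices. Nor have we determined which inhomogeneous group-like elements and characters lead to a new braided Hopf algebra as in Example~\ref{super}. The questions about $*$-structures in \cite[\S5]{Maj} are not treated here.

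\end{document}
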